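# The tails of dispersion managed solitons: exact chirps, decay rates, and the failure of Lushnikov's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdoğan, Hundertmark and Lee proved that dispersion managed solitons with vanishing average dispersion decay exponentially in space and frequency. We show that every such soliton is a sum of two freely propagated pulses, each with Gaussian decay in a complex sector. This gives the quadratic oscillation of the tails, shows that the Fourier transform is entire, and expresses the best decay exponents in terms of complex singularities. We then disprove Lushnikov's asymptotic formula: a tail $|x|^\gamma e^{-b|x|}\cos(a_0x^2+a_1|x|+a_2)$ is possible only if $\gamma$ is a positive root of $\tan\pi\gamma=\pi\gamma$, whereas the conjectured value is $\gamma=1$. We also prove exponential decay without regularity assumptions on the dispersion profile.

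## 1. Introduction

Let $T_t=e^{it\partial_x^2}$ and $\hat f(\xi)=\mathcal Ff(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. For a measure $\nu$ on $\mathbb R$ put
$$Q_\nu(f_1,f_2,f_3)=\int T_{-t}\big(T_tf_1\,\overline{T_tf_2}\,T_tf_3\big)\,d\nu(t).$$
We write $Q_\psi$ if $d\nu=\psi\,dt$. Dispersion managed solitons solve the Gabitov–Turitsyn equation
$$\omega f-d_{\rm av}f''=Q_\nu(f,f,f),\qquad \omega>0. \tag{1}$$
For a periodic dispersion profile $d_0$, the measure $\nu$ is the distribution of $s\mapsto\int_0^sd_0$ over one period. The basic case is
$$\omega f=\int_0^1T_{-t}\big(|T_tf|^2T_tf\big)\,dt,\qquad f\in L^2(\mathbb R). \tag{2}$$

### Previous results

Kunze [Ku] proved that (2) has nonzero solutions, and Hundertmark and Lee [HL] proved that all solutions are Schwartz functions. The main theorem of Erdoğan, Hundertmark and Lee [EHL] is that every solution satisfies
$$|f(x)|+|\hat f(x)|\le Ce^{-\mu|x|}\quad\text{for some }\mu>0. \tag{3}$$
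In particular, $f$ and $\hat f$ are holomorphic in a strip.

Green and Hundertmark [GH] extended (3) to $d_{\rm av}\ge0$ and to profiles $d_0$ that are piecewise $W^{1,1}$ and bounded away from zero. Herr, Hundertmark, Marzuola and Van Hoose [HHMV] recently proved an analogue on large tori. To my knowledge, (3) is the strongest rigorous statement about the tails.

On formal and numerical grounds, Lushnikov [L1, L2] predicted that the soliton, observed at $t=1/2$, behaves like
$$A|x|\,e^{-b|x|}\cos(a_0x^2+a_1|x|+a_2),\qquad |x|\to\infty, \tag{4}$$
with $a_0=1/2$. This prediction motivated [EHL] and [GH]. The latter quotes it without the factor $|x|$.

### New results

Let
$$\Omega_\delta=\{z\in\mathbb C:|\operatorname{Im}z|<\delta(1+|\operatorname{Re}z|)\}.$$
Let $\mathcal E$ be the class of functions on $\mathbb R$ that extend holomorphically to some $\Omega_\delta$, $\delta>0$, with $|g(z)|\le Ce^{-\delta|z|}$ there. Define $\mathcal G$ in the same way with the bound $Ce^{-\delta|z|^2}$. Put $\mu(h)=\sup\{\mu:e^{\mu|x|}h\in L^\infty\}$.

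**Theorem A.** *Let $f$ solve (2).*

*(i) There are $g_0,g_1\in\mathcal G$ with $f=g_0+T_{-1}g_1$.*

*(ii) We have $e^{ix^2/4}f\in\mathcal E$. In particular, there are $C,\mu>0$ such that*
$$\big|\partial_x^n\big(e^{ix^2/4}f(x)\big)\big|\le C^{n+1}\,n!\,(1+|x|)^{-n}e^{-\mu|x|}\qquad(n\ge0).$$
*Moreover, for real $t\ne0,1$,*
$$T_tf(x)=e^{\frac{ix^2}{4t}}A_{0,t}(x)+e^{\frac{ix^2}{4(t-1)}}A_{1,t}(x),\qquad \hat f(\xi)=B_0(\xi)+e^{i\xi^2}B_1(\xi),$$
*where $A_{j,t}$ and $B_j$ are entire functions in $\mathcal E$. Thus $\hat f$ and these $T_tf$ are entire.*

*(iii) Let $b_0,b_1\in(0,\infty]$ be the largest numbers such that $f$, respectively $T_1f$, extends holomorphically to $|\operatorname{Im}z|<b_j$. Then, with $b/0=\infty$,*
$$\mu(T_tf)=\min\Big(\frac{b_0}{2|t|},\frac{b_1}{2|1-t|}\Big)\quad(t\in\mathbb R),\qquad \mu(\hat f)=\min(b_0,b_1).$$

**Theorem B.** *Let $f$ solve (2). Let $t,\gamma,a_0,a_1,a_2\in\mathbb R$, $b>0$ and $A\in\mathbb C\setminus\{0\}$, with $\cos(a_0x^2+a_1x+a_2)\not\equiv0$. Suppose that*
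$$T_tf(x)=\begin{cases}x^\gamma e^{-bx}\big(A\cos(a_0x^2+a_1x+a_2)+o(1)\big),&x\to+\infty,\\ O(|x|^\gamma e^{-b|x|}),&x\to-\infty.\end{cases} \tag{5}$$
*Then $t=1/2$, $|a_0|=1/2$, and $\gamma$ is a positive root of*
$$\tan\pi\gamma=\pi\gamma .$$
*The smallest such root is $1.430\ldots$. Hence (4) fails for every solution and every $t$, with or without the factor $|x|$.*

So Lushnikov's quadratic phase is the right one, but his prefactor is impossible. The proof also shows that $f$ has no pole on the boundary of its strip of holomorphy.

For the last result, consider two settings.

- **(H0)** $d_{\rm av}=0$, $d\nu=\psi\,dt$ with $\psi\in L^2(\mathbb R)$, and $X=L^2(\mathbb R)$.
- **(H+)** $d_{\rm av}>0$, $\nu$ is any finite Borel measure, and $X=H^1(\mathbb R)$.

**Theorem C.** *Under (H0) or (H+), every solution $f\in X$ of (1) satisfies (3). Under (H0), if $e^{b|x|}f\in L^2$ for some $b>0$, then $e^{b'|x|}f\in L^2$ for some $b'>b$.*

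The profiles in [GH] give bounded, compactly supported $\psi$, so Theorem C contains the theorem of [GH]. For $d_{\rm av}>0$ it covers every integrable profile. We will need it for a density with unbounded support.

I do not prove that $b_0$ and $b_1$ are finite, or that (5) actually holds for one of the admissible exponents. Theorem B gives a necessary condition.

**Sources of the methods.** Section 2 combines the parameter trick for analyticity (see [An]) with the analytic families of Balslev–Combes [BC] and Combes–Thomas [CT]. Section 3 uses the classical lens transformation to find a dilation under which (2) varies analytically. Sections 4 and 5 derive and analyse a Volterra system at a complex singularity. Their starting point is a variant of the physical-space form of the equation in [AB] and [EHL].

We will repeatedly use the formula
$$T_th(x)=(2it)^{-1/2}e^{ix^2/(4t)}\,\mathcal F\big(e^{iy^2/(4t)}h\big)\Big(\frac x{2t}\Big),\qquad t\neq0. \tag{6}$$

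## 2. Analyticity along group orbits

In this section all Hilbert spaces are regarded as real, and "analytic" means real analytic.

**Lemma 1.** *Let $Y$ be a Hilbert space and let $\Phi:(-\varepsilon,\varepsilon)\times Y\to Y$ be analytic. Let $s\mapsto f_s\in Y$ be continuous with $f_s=\Phi(s,f_s)$. Assume that $K=D_h\Phi(0,f_0)$ is compact. Assume also that $s\mapsto l(f_s)$ is analytic near $0$ for each $l$ in a dense subset of $Y^*$. Then $s\mapsto f_s$ is analytic near $0$.*

*Proof.* Choose a finite rank operator $R=\sum_kl_k(\cdot)e_k$, with the $l_k$ in the dense subset, such that $\|K-R\|<1$. The function $r(s)=Rf_s$ is analytic near $0$. The analytic equation
$$h-\Phi(s,h)+Rh-r(s)=0$$
is solved by $h=f_s$. Its $h$-derivative at $(0,f_0)$ is the invertible operator $I-K+R$. By the analytic implicit function theorem, it has a locally unique solution, which is analytic in $s$. By continuity, this solution is $f_s$. ∎

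No nondegeneracy of $f_0$ is required.

Under (H0), Hölder's inequality and the Strichartz estimate $\|T_th\|_{L^8_tL^4_x}\le C\|h\|_2$ define $Q_\psi$ by duality and give
$$\|Q_\psi(f_1,f_2,f_3)\|_2\le C\|\psi\|_2\prod_j\|f_j\|_2. \tag{7}$$
Under (H+), the embedding $H^1\subset L^\infty$ shows that $Q_\nu:(H^1)^3\to L^2$ is bounded.

**Lemma 2.** *Under (H0) or (H+), fix two arguments of $Q_\nu$ in $X$. Then $Q_\nu$ is a compact map $X\to L^2$ in the remaining argument.*

*Proof.* Call the fixed arguments $f_1,f_2$, and let $h_n\rightharpoonup0$ in $X$. By Minkowski's inequality it suffices to show that
$$\int\|T_th_n\,T_tf_1\,T_tf_2\|_2\,d|\nu|(t)\to0.$$
Under (H+), $T_th_n(x)\to0$ pointwise and boundedly, so dominated convergence applies.

Under (H0), by (7) and density we may assume that $\psi$ is bounded and supported in a compact interval $I$, and that $f_1,f_2$ are Schwartz functions. It then suffices to show that
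$$\int_I\int|T_th_n|^2(1+x^2)^{-1}\,dx\,dt\to0.$$
The part of $T_th_n$ with frequencies $|\xi|\le R$ tends to zero pointwise and boundedly. For the remaining part, the substitution $\tau=\xi^2$ and Plancherel's theorem in $t$ give the usual local smoothing bound
$$\sup_x\int|T_th_n^{>R}(x)|^2dt\le CR^{-1}\|h_n\|_2^2.$$
Let $n\to\infty$ and then $R\to\infty$. ∎

We apply Lemma 1 to orbits of translations, of modulations $e^{isx}$, and of the dilations
$$D_sh(x)=e^{s/2}h(e^sx).$$
In each case we use the functionals $\operatorname{Re}\langle\varphi,\cdot\rangle_{L^2}$, where $\varphi$ is a polynomial times $e^{-x^2/2}$. They are dense in $X^*$. They are analytic along every orbit, because the orbit of $\varphi$ is analytic in $L^2$ near $s=0$.

We also use a standard fact. If $S$ is self-adjoint and $s\mapsto e^{isS}h$ is analytic near $0$, then $\|S^nh\|\le C^{n+1}n!$. Hence $h$ lies in the domain of $e^{\mu|S|}$ for small $\mu>0$.

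*Proof of Theorem C.* The map $Q_\nu$ commutes with simultaneous translation of its arguments. By Galilean invariance it also commutes with simultaneous modulation. Thus $e^{isx}f$ is a fixed point of
$$\Phi(s,h)=\big(\omega+d_{\rm av}(-i\partial_x-s)^2\big)^{-1}Q_\nu(h,h,h),$$
and $f(\cdot+s)$ is a fixed point of $\Phi(0,\cdot)$. The resolvent is analytic in $s$ as an operator $L^2\to X$.

By Lemmas 1 and 2 both orbits are analytic. Hence $e^{\mu|x|}f$ and $e^{\mu|\xi|}\hat f$ belong to $L^2$ for some $\mu>0$. Now (3) follows from
$$|f(x)|^2\le2\int_{|y|\ge|x|}|ff'|\,dy$$
and the same inequality for $\hat f$.

For the second assertion, consider the identity
$$\omega e^{isx}f=Q_\psi(e^{isx}f,e^{i\bar sx}f,e^{isx}f).$$
It holds for real $s$. Both sides are holomorphic in $|\operatorname{Im}s|<b$ and continuous on the closed strip, so it holds at $s=\pm ib$. The functions $f_\pm=e^{\pm bx}f$ therefore solve
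$$\omega f_\pm=Q_\psi(f_\pm,f_\mp,f_\pm).$$
This system is invariant under simultaneous modulation. Lemma 1 on $L^2\times L^2$ gives $e^{\mu|x|}f_\pm\in L^2$ for some $\mu>0$. ∎

## 3. Proof of Theorem A

**Lemma 3.** *Let $k\in\{1,2\}$. Suppose that $h$ is holomorphic in $\Omega_\delta$ with $|h(z)|\le Ce^{C|z|^k}$, and that $|h(x)|\le Ce^{-c|x|^k}$ on $\mathbb R$ for some $c>0$. Then $h\in\mathcal E$ if $k=1$, and $h\in\mathcal G$ if $k=2$.*

*Proof.* Fix a small $\theta>0$. For large $L$, the function $h(z)\exp((c+iL)z^k)$ is bounded on both edges of the sector $0\le\arg z\le\theta$. By Phragmén–Lindelöf it is bounded in the sector. So $|h(z)|\le Ce^{-c|z|^k/2}$ in a smaller sector adjacent to the positive axis.

The same argument applies to the other three sectors adjacent to $\mathbb R$. For small $\delta'$, the four smaller sectors cover $\Omega_{\delta'}$ outside a bounded set. ∎

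From now on $f$ solves (2). Let $E_\sigma$ be multiplication by $e^{i\sigma x^2/4}$, and put
$$N(u)=|u|^2u,\qquad F=E_1f.$$

**Step 1: $F,\hat F\in\mathcal E$.** By (6), for $t>0$,
$$T_{-t}N(T_tf)=(2t)^{-1}E_{-1/t}\mathcal F^{-1}N(\mathcal FE_{1/t}f).$$
The substitution $\sigma=1/t-1$ turns (2) into
$$\omega F=\frac12\int_0^\infty E_{-\sigma}\mathcal F^{-1}N(\mathcal FE_\sigma F)\,\frac{d\sigma}{1+\sigma}. \tag{8}$$
Since $\mathcal FE_\sigma=T_{-\sigma/4}\mathcal F$, this says that
$$\omega\hat F=Q_{\psi_0}(\hat F,\hat F,\hat F),\qquad \psi_0(t)=\frac{2\cdot\mathbf 1_{t<0}}{1-4t}\in L^2.$$
By Theorem C, $F$ and $\hat F$ decay exponentially. Hence both are holomorphic in a strip.

We have $T_tD_s=D_sT_{e^{2s}t}$ and $N(D_sh)=e^sD_sN(h)$. So $D_s\hat F$ solves the same equation with density
$$\psi_s(t)=e^s\psi_0(e^{2s}t)=\frac{2e^s\,\mathbf 1_{t<0}}{1-4e^{2s}t}.$$
The key point is that the jump of $\psi_s$ does not move. Thus $s\mapsto\psi_s\in L^2$ is holomorphic for $|\operatorname{Im}s|<\pi/2$. By (7) and Lemmas 1 and 2, $s\mapsto D_s\hat F$ is analytic near $0$. So is $s\mapsto D_sF$, because $\mathcal FD_s=D_{-s}\mathcal F$.

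On the $L^2$ functions $\varphi_\pm(y)=e^{y/2}F(\pm e^y)$, dilation acts by translation. Hence $e^{\mu|\cdot|}\hat\varphi_\pm\in L^2$ for some $\mu>0$, and $\varphi_\pm$ extend to bounded holomorphic functions in a strip. Therefore $F$ extends holomorphically to a double sector around $\mathbb R$, with $|F(z)|\le C|z|^{-1/2}$.

Since $F$ is also holomorphic near $0$, it is holomorphic and bounded in some $\Omega_\delta$. Lemma 3 gives $F\in\mathcal E$. The same argument gives $\hat F\in\mathcal E$.

**Step 2: a phase space bound.** Put
$$\phi_{x,\xi}(z)=e^{iz\xi-(z-x)^2/2},\qquad V(x,\xi)=\int F\,\overline{\phi_{x,\xi}}\,dy.$$
Fix a small $\eta\in(0,1/4]$, and move the contour to
$$w=y-i\eta\operatorname{sgn}(\xi)(1+|y|),\qquad y\in\mathbb R. \tag{9}$$
This gives
$$|V(x,\xi)|\le C\int\exp\Big(-\eta|\xi|(1+|y|)-\tfrac12(y-x)^2+\eta^2(1+y^2)\Big)dy.$$
If $|x|\le|\xi|$, then $|\xi||y|\ge xy=\frac12\big(x^2+y^2-(y-x)^2\big)$. This yields the first bound in
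$$|V(x,\xi)|\le C\begin{cases}e^{-\eta|\xi|-\eta x^2/2},&|x|\le|\xi|,\\ e^{-\eta|x|-\eta\xi^2/2},&|\xi|\le|x|.\end{cases} \tag{10}$$
The second follows by applying the same argument to $\hat F$, since $\hat\phi_{x,\xi}=e^{ix\xi}\phi_{\xi,-x}$.

**Step 3: proof of (i).** Split the inversion formula
$$F=\frac1{2\pi^{3/2}}\iint V(x,\xi)\phi_{x,\xi}\,dx\,d\xi$$
as $F=F_0+F_1$, where $F_0$ is the integral over $|x|\le|\xi|$. We have
$$|\phi_{x,\xi}(z)|\le\exp\Big(|\xi||\operatorname{Im}z|+\tfrac12|\operatorname{Im}z|^2-\tfrac12(\operatorname{Re}z-x)^2\Big).$$
Together with (10), this shows two things:

- $F_0$ and $\hat F_1$ have Gaussian decay on $\mathbb R$.
- $F_1$ and $\hat F_0$ are entire and are $O(e^{C|z|^2})$.

By Step 1, Lemma 3 applies to $F_0=F-F_1$ and to $\hat F_1=\hat F-\hat F_0$. So both belong to $\mathcal G$.

The class $\mathcal G$ is invariant under real dilations and under $E_\sigma$ for real $\sigma$, as one sees by decreasing $\delta$. Therefore
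$$g_0=E_{-1}F_0,\qquad g_1=T_1E_{-1}F_1=(2i)^{-1/2}e^{ix^2/4}\hat F_1(x/2)$$
belong to $\mathcal G$, and $f=g_0+T_{-1}g_1$.

**Step 4: proof of (ii).** The derivative bounds follow from $F\in\mathcal E$ and Cauchy's estimate on discs of radius $c(1+|x|)$.

If $g\in\mathcal G$, then $\hat g$ is entire. For $\zeta\in\Omega_\eta$ with $\eta$ small, compute $\hat g(\zeta)$ on the contour (9) with $\xi=\operatorname{Re}\zeta$. On this contour
$$|e^{-iw\zeta}|\le e^{\eta|y|-\eta|\operatorname{Re}\zeta|},$$
so $\hat g\in\mathcal E$. Now use $\hat f=\hat g_0+e^{i\xi^2}\hat g_1$, and apply (6) to each term of $T_tf=T_tg_0+T_{t-1}g_1$.

**Step 5: proof of (iii).** The functions $f-g_0$ and $T_1f-g_1$ are entire. So $g_j$ is holomorphic in $|\operatorname{Im}z|<b_j$. It has Gaussian decay in every closed substrip, because such a substrip lies in $\Omega_\delta$ outside a compact set.

Shifting contours in the Fourier integral and in (6) gives $\mu(\hat g_j)\ge b_j$ and $\mu(T_\tau g_j)\ge b_j/(2|\tau|)$. This proves "$\ge$" in both formulas.

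Conversely, suppose that $T_tf=O(e^{-\mu|x|})$. If $j\in\{0,1\}$ and $j\neq t$, then (6) shows that $T_jf$ is holomorphic in $|\operatorname{Im}z|<2|j-t|\mu$. Likewise, $\hat f=O(e^{-\mu|\xi|})$ implies $b_0,b_1\ge\mu$. ∎

## 4. A Volterra system at a complex singularity

Theorem B will follow from the next result.

**Proposition 4.** *Let $f$ solve (2) and be holomorphic in $|\operatorname{Im}z|<B$, where $0<B<\infty$. Let $\operatorname{Im}z_0=B$, $\gamma\ge-1/2$ and $\kappa_0\ne0$. Suppose that*
$$f(z_0-is)=(\kappa_0+o(1))\,s^{-\gamma-1}\qquad(s\to0,\ |\arg s|\le\pi/4).$$
*Then $\gamma>1$ and $\tan\pi\gamma=\pi\gamma$.*

Put $G(z)=\overline{F(\bar z)}$ and $\ell=B/4$. For $0<s\le3\ell$ define
$$p(s)=F(z_0-is),\qquad q(s)=G(z_0-is).$$
Since $F\in\mathcal E$, both $F$ and $G$ decay exponentially in every closed substrip of $|\operatorname{Im}z|<B$.

**Lemma 5.** *There are $k_j\in C^\infty([0,\ell]^2)$ and $h_j\in C^\infty([0,\ell])$ such that, for $0<s\le\ell$,*
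$$\begin{aligned}\omega p(s)={}&\frac i2\int_0^\ell\!\!\int_0^\ell e^{-iuv/2}p(s+u)p(s+v)q(s+u+v)\,du\,dv\\&+\int_0^\ell k_1(s,u)p(s+u)\,du+h_1(s),\end{aligned} \tag{11}$$
$$\begin{aligned}\omega q(s)={}&-\frac i2\int_0^\ell\!\!\int_0^\ell e^{iuv/2}q(s+u)q(s+v)p(s+u+v)\,du\,dv\\&+\int_0^\ell k_2(s,u)q(s+u)\,du+h_2(s).\end{aligned} \tag{12}$$

*Proof.* For $\operatorname{Re}w>0$ let
$$U(w)=\int_0^\infty \frac{e^{-w\sigma}}{1+\sigma}\,d\sigma.$$
This is $e^w$ times the exponential integral. It is classical that $U(w)+e^w\log w$ is entire, and that $U(w)=O(1/|w|)$ as $w\to\infty$ with $|\arg w|\le\pi$. Hence, on the logarithmic surface,
$$U(e^{2\pi i}w)=U(w)-2\pi ie^w,\qquad |U(w)|\le C\Big(1+\log^+\frac1{|w|}\Big)\quad\text{for }|\arg w|\le\frac{3\pi}2. \tag{13}$$

By the convolution theorem,
$$E_{-\sigma}\mathcal F^{-1}N(\mathcal FE_\sigma F)(x)=\frac1{2\pi}\iint e^{-i\sigma\alpha\beta/2}F(x+\alpha)F(x+\beta)G(x+\alpha+\beta)\,d\alpha\,d\beta.$$
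Insert a factor $e^{-\varepsilon\sigma}$ in (8), use Fubini's theorem, and let $\varepsilon\downarrow0$ using (7) and (13). We obtain
$$\omega F(z)=\frac1{4\pi}\iint_{\mathbb R^2}U(w)\,F(z+\alpha)F(z+\beta)G(z+\alpha+\beta)\,d\alpha\,d\beta, \tag{14}$$
where $w=i\alpha\beta/2$ and $\arg w=\pm\pi/2$. This holds for real $z$, and hence throughout $|\operatorname{Im}z|<B$.

Take $z=z_0-is$. Let $\Gamma_0$ be the segment from $0$ to $-i\ell$, and let $\Gamma_\pm$ be the horizontal ray from $-i\ell$ to $-i\ell\pm\infty$. Split (14) into four quadrants. In each variable, deform the half-line from $0$ to $\pm\infty$ into $\Gamma_0+\Gamma_\pm$. With these orientations, the quadrant $(\epsilon_1,\epsilon_2)$ has sign $\epsilon_1\epsilon_2$.

The argument of a positive variable decreases by at most $\pi/2$, and that of a negative variable increases by at most $\pi/2$. So $|\arg w|\le3\pi/2$ throughout. The deformation is therefore justified by (13) and the decay of $F$. There are three kinds of terms.

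*Both variables on $\Gamma_0$.* Put $\alpha=-iu$ and $\beta=-iv$. Then $w=-iuv/2$ and $d\alpha\,d\beta=-du\,dv$. We have $\arg w=3\pi/2$ for the quadrant $(-,-)$, and $\arg w=-\pi/2$ for the other three. The signed sum of the kernels is $-2\pi ie^{w}$. This gives the double integral in (11).

*One variable on $\Gamma_0$.* By symmetry take $\alpha=-iu$, so that $w=u\beta/2$. The two choices of $\epsilon_1$ enter with opposite signs. For $\beta\in\Gamma_+$ they give the same $\arg w$ and cancel. For $\beta\in\Gamma_-$ the two arguments differ by $2\pi$. This gives the single integral in (11), with $k_1$ a constant multiple of
$$\int_{\Gamma_-}e^{u\beta/2}F(z+\beta)G(z-iu+\beta)\,d\beta.$$
Here $|e^{u\beta/2}|\le1$, and $F,G$ are evaluated at heights in $[B/4,3B/4]$. So $k_1$ is smooth on $[0,\ell]^2$.

*Neither variable on $\Gamma_0$.* Again all heights lie in $[B/4,3B/4]$. These terms form the smooth function $h_1$.

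Conjugating (14) on $\mathbb R$ gives the same equation with $F$ and $G$ interchanged and with $w=-i\alpha\beta/2$. On $\Gamma_0\times\Gamma_0$ we now have $\arg w=-3\pi/2$ for $(+,+)$, and $\arg w=\pi/2$ otherwise. The signed sum is $+2\pi ie^w$. In the mixed terms $w=-u\beta/2$, and only $\Gamma_+$ contributes. This proves (12). ∎

We also need a Mellin transform. For $\lambda>0$ and $\operatorname{Re}\zeta>-\min(1,\lambda)$, let
$$M_\lambda(\zeta)=\int_0^\infty\!\!\int_0^\infty(1+u)^{-\lambda}(1+v)^{-\lambda}(1+u+v)^{\lambda-2-\zeta}\,du\,dv.$$
Define the meromorphic function
$$H(\gamma)=\sum_{n\ge1}\frac1{n(n+\gamma)}.$$

**Lemma 6.** *(a) $M_\lambda(0)=H(\lambda-1)$ for all $\lambda>0$.*

*(b) If $\lambda\ge1/2$, then $M_\lambda$ has no zeros in $\operatorname{Re}\zeta>-1/2$.*

*Proof.* (a) Put $\gamma=\lambda-1$, $x=u/(1+u)$ and $y=v/(1+v)$. Then
$$M_\lambda(0)=\int_0^1\!\!\int_0^1(1-xy)^{\gamma-1}dx\,dy=\frac1\gamma\int_0^1\frac{1-t^\gamma}{1-t}\,dt=H(\gamma).$$
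The case $\gamma=0$ follows by continuity.

(b) Substitute $e^\tau=1+u+v$ and $x=1+2uv/(1+u+v)$. Then $(1+u)(1+v)=e^\tau(1+x)/2$. The map is two-to-one, and it sends $du\,dv$ to
$$e^{3\tau/2}(2\cosh\tau-2x)^{-1/2}\,d\tau\,dx.$$
Hence
$$M_\lambda(\zeta)=\int_1^\infty\Big(\frac{1+x}2\Big)^{-\lambda}\mathsf Q_\zeta(x)\,dx,\qquad \mathsf Q_\zeta(x)=\int_{\operatorname{arcosh}x}^\infty\frac{e^{-(\zeta+1/2)\tau}\,d\tau}{\sqrt{2\cosh\tau-2x}}.$$
Here $\mathsf Q_\zeta$ is the Legendre function of the second kind.

We use the Mehler–Fock transform $\tilde g(r)=\int_1^\infty g(x)\mathsf P_{-1/2+ir}(x)\,dx$. Its Parseval formula [EM] is
$$\int_1^\infty g_1g_2\,dx=\int_0^\infty\tilde g_1\tilde g_2\,r\tanh(\pi r)\,dr,$$
valid if $g_j\in L^2(1,\infty)$ and $x^{-1/2}\log(1+x)\,g_j\in L^1(1,\infty)$.

For $\lambda>1/2$ and $\operatorname{Re}\zeta>-1/2$, both of our factors satisfy these conditions. Their transforms are classical [GR, §7.1]. They are, respectively,
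$$\frac{2|\Gamma(\lambda-\frac12+ir)|^2}{\Gamma(\lambda)^2}\qquad\text{and}\qquad\frac1{r^2+w^2},\quad w=\zeta+\tfrac12.$$
Thus
$$wM_\lambda(\zeta)=\frac1{\Gamma(\lambda)^2}\int_0^\infty\Big(\frac1{w+ir}+\frac1{w-ir}\Big)\big|\Gamma(\lambda-\tfrac12+ir)\big|^2\,r\tanh(\pi r)\,dr.$$
Since $\operatorname{Re}w>0$, the right side has positive real part.

The case $\lambda=1/2$ follows from Hurwitz's theorem as $\lambda\downarrow1/2$, because $M_{1/2}(0)>0$. ∎

## 5. Proof of Proposition 4

Put $\lambda=\gamma+1\ge1/2$. For a smooth function $g$, as $s\downarrow0$, we write:

- $g\in S^m$ if $g^{(j)}=O(s^{m-j})$ for all $j\ge0$;
- $g\approx cs^m$ if $(g-cs^m)^{(j)}=o(s^{m-j})$ for all $j\ge0$.

If $g\in S^m$ and $s^{-m}g\to c$, then $g\approx cs^m$. This follows by applying Arzelà–Ascoli to $\varepsilon^{-m}g(\varepsilon\,\cdot)$.

If $g\in S^m$, $k\in C^\infty([0,\ell]^2)$ and $j>m$, then
$$\partial_s^j\int_0^\ell k(s,u)g(s+u)\,du=O\Big(\int_s^{2\ell}\sigma^{m-j}d\sigma\Big)=o(s^{m-j}). \tag{15}$$

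By the hypothesis and Cauchy's estimates,
$$p\approx\kappa s^{-\lambda},\qquad \kappa=e^{iz_0^2/4}\kappa_0\ne0.$$
Nothing is assumed about the behaviour of $q$ at $0$. We determine it from (11), and then insert it in (12).

**Step 1: a linear equation for $q$.** Let $\chi$ be smooth, with $\chi=1$ on $[0,\ell/2]$ and $\chi=0$ on $[\ell,\infty)$. Put $q_1=\chi q$.

Consider the contribution of $q-q_1$ to the double integral in (11), for $s\le\ell/4$. On its support $\max(u,v)\ge\ell/8$, so at most one factor $p$ is singular. As in (15), its $j$-th derivative is $o(s^{-\lambda-j})$. The last two terms of (11) obey the same bound. Therefore
$$J(s):=\int_s^\ell K(s,\sigma)q_1(\sigma)\,d\sigma\approx-2i\omega\kappa\,s^{-\lambda},$$
where
$$K(s,\sigma)=\int_0^{\sigma-s}e^{-iu(\sigma-s-u)/2}p(s+u)p(\sigma-u)\,du.$$

For $j\ge1$ and $0<s\le\sigma\le\ell$, we claim that
$$|\partial_s^jK(s,\sigma)|\le C_j\,s^{1-j-\lambda}\sigma^{-\lambda}. \tag{16}$$
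By symmetry, $K$ is twice the integral over $0\le u\le(\sigma-s)/2$, and there $|p(\sigma-u)|\le C\sigma^{-\lambda}$. Derivatives of the integrand contribute at most
$$C\sigma^{-\lambda}\int_0^\infty(s+u)^{-\lambda-j}du.$$
The endpoint terms involve products of derivatives of $p$ at $(s+\sigma)/2$, of total order at most $j-1$. They are $O(\sigma^{1-j-2\lambda})$. This proves (16).

Since $K(s,s)=0$ and $(\partial_sK)(s,s)=-p(s)^2$, two differentiations give
$$p(s)^2q_1(s)+\int_s^\ell\partial_s^2K(s,\sigma)\,q_1(\sigma)\,d\sigma=J''(s). \tag{17}$$

**Step 2: the leading term of $q$.** Put $r(s)=s^{2-\lambda}q_1(s)$, which vanishes for $s\ge\ell$. For small $s$, equation (17) becomes
$$r(s)+\int_1^{\ell/s}L(s,y)\,r(sy)\frac{dy}y=\rho+o(1),\qquad \rho=-\frac{2i\omega\lambda(\lambda+1)}\kappa,$$
where
$$L(s,y)=s\,p(s)^{-2}y^{\lambda-1}(\partial_s^2K)(s,sy).$$
By (16), $|L(s,y)|\le C/y$. Since $p\approx\kappa s^{-\lambda}$, rescaling shows that, for each fixed $y$,
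$$L(s,y)\to L_0(y):=y^{\lambda-1}(\partial_s^2K_0)(1,y),\qquad K_0(s,\sigma)=\int_0^{\sigma-s}(s+u)^{-\lambda}(\sigma-u)^{-\lambda}du.$$
By dominated convergence,
$$r(s)+\int_1^\infty L_0(y)\,r(sy)\frac{dy}y=\rho+e(s)\qquad(0<s\le\ell), \tag{18}$$
where $e$ is continuous and
$$|e(s)|\le o(1)\Big(1+\sup_{\sigma\ge s}|r(\sigma)|\Big)\qquad(s\downarrow0).$$
In the variable $\log(\ell/s)$, (18) is a Volterra convolution equation with an integrable kernel.

To find its symbol, note that for $\operatorname{Re}\zeta\ge0$,
$$\int_s^\infty K_0(s,\sigma)\sigma^{\lambda-2-\zeta}d\sigma=M_\lambda(\zeta)s^{-\lambda-\zeta}.$$
The kernel $K_0$ satisfies (16) for all $0<s\le\sigma$, so we may differentiate twice at $s=1$. This gives
$$1+\int_1^\infty L_0(y)y^{-\zeta}\frac{dy}y=(\lambda+\zeta)(\lambda+\zeta+1)M_\lambda(\zeta).$$
By Lemma 6(b), this has no zeros in $\operatorname{Re}\zeta\ge0$.

We now use the Paley–Wiener theorem [GLS, Ch. 2, Thm. 4.1]. It states that if $k\in L^1(0,\infty)$ and $1+\int_0^\infty k(\tau)e^{-\zeta\tau}d\tau\ne0$ for $\operatorname{Re}\zeta\ge0$, then $\delta_0+k$ has a convolution inverse $\delta_0+R$ with $R\in L^1(0,\infty)$. Applying this inverse to (18), we get
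$$\sup_{\sigma\ge s}|r(\sigma)|\le C\Big(1+\sup_{s\le\sigma\le\ell}|e(\sigma)|\Big)\le C'+\frac12\sup_{\sigma\ge s}|r(\sigma)|.$$
So $r$ is bounded, and hence $e(s)\to0$. Applying the inverse again,
$$r(s)\to\kappa':=\frac{\rho}{\lambda(\lambda+1)M_\lambda(0)}.$$
By Lemma 6(a), we have shown that
$$s^{1-\gamma}q(s)\to\kappa'\ne0,\qquad \omega=\tfrac i2\,\kappa\kappa'H(\gamma). \tag{19}$$

**Step 3: derivatives of $q$.** We prove $q^{(j)}=O(s^{\lambda-2-j})$ by induction on $j$. The case $j=0$ is (19). For $j\ge1$, differentiate (17) $j$ times.

By (16), the integral $\int_s^\ell\partial_s^{j+2}K\,q_1\,d\sigma$ is $O(s^{-\lambda-2-j})$. The terms from the lower limit are, up to sign,
$$\Big(\frac d{ds}\Big)^{j-1-n}\Big[(\partial_s^{n+2}K)(s,s)\,q_1(s)\Big],\qquad 0\le n<j.$$
The function $(\partial_s^{n+2}K)(s,s)$ is a linear combination of products $p^{(k)}p^{(k')}$ with $k+k'\le n+1$. So it lies in $S^{-2\lambda-n-1}$. By the induction hypothesis these terms are also $O(s^{-\lambda-2-j})$.

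Hence $(p^2q_1)^{(j)}=O(s^{-\lambda-2-j})$, and Leibniz's rule completes the induction. Together with (19), this gives
$$q\approx\kappa's^{\gamma-1}.$$

**Step 4: the second equation.** Fix an integer $m>\lambda$, and put
$$\Pi(\gamma)=(\gamma-1)(\gamma-2)\cdots(\gamma-m).$$
Differentiate (12) $m$ times, multiply by $s^{m+1-\gamma}$, and let $s\downarrow0$. The left side tends to $\omega\kappa'\Pi(\gamma)$. The last two terms tend to zero, by (15) and the smoothness of $h_2$.

In the double integral, replace $(u,v)$ by $(su,sv)$. For $u\le v$, the resulting integrand is bounded by a constant times
$$\sum_{j_1+j_2+j_3=m}(1+u)^{\gamma-1-j_1}(1+v)^{\gamma-1-j_2}(1+u+v)^{-\gamma-1-j_3}\le C(1+u)^{\gamma-1-m}(1+v)^{-2}.$$
This is integrable over $0\le u\le v$ whenever $\gamma<m+1$. The region $v\le u$ is symmetric. Dominated convergence gives
$$\omega\kappa'\,\Pi(\gamma)=-\tfrac i2\,\kappa\kappa'^2\,W(\gamma), \tag{20}$$
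where
$$W(\gamma)=\int_0^\infty\!\!\int_0^\infty\partial_s^m\Big[(s+u)^{\gamma-1}(s+v)^{\gamma-1}(s+u+v)^{-\gamma-1}\Big]_{s=1}du\,dv.$$

By the same bound, $W$ is holomorphic in $\operatorname{Re}\gamma<m+1$. For real $\gamma<1$, the undifferentiated integral converges, and it equals $s^{\gamma-1}H(-\gamma)$ by Lemma 6(a). By analytic continuation,
$$W(\gamma)=\Pi(\gamma)H(-\gamma)\qquad(\operatorname{Re}\gamma<m+1),$$
where the singularities of the right side are removable. In particular,
$$W(n)=-\Pi'(n)/n\ne0\qquad(n=1,\dots,m).$$

Combining (19) and (20), we obtain
$$\Pi(\gamma)H(\gamma)+W(\gamma)=0.$$
If $\gamma$ were a positive integer, the first term would vanish and the second would not. So $\Pi(\gamma)\ne0$, and
$$0=H(\gamma)+H(-\gamma)=\sum_{n\ge1}\frac2{n^2-\gamma^2}.$$
The sum is positive for $|\gamma|<1$, so $\gamma>1$. The sum also equals $\gamma^{-2}-\pi\gamma^{-1}\cot\pi\gamma$. Therefore $\tan\pi\gamma=\pi\gamma$. ∎

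**Remark.** Lushnikov's value $\gamma=1$ corresponds to a double pole of $p$. Equation (11) is consistent with this, and forces $q$ to have a finite nonzero limit. But (12) then forces $q$ to diverge logarithmically. The formal computation in [L2] balances only the counterpart of (11).

## 6. Proof of Theorem B

The function $h=T_tf$ solves (1) under (H0), with $\psi=\mathbf 1_{[-t,1-t]}$.

Suppose first that $\gamma<-1/2$. Then (5) gives $e^{b|x|}h\in L^2$. By Theorem C, $e^{b'|x|}h\in L^2$ for some $b'>b$. This contradicts the first line of (5). Hence $\gamma\ge-1/2$.

For $a\in\mathbb R$, define
$$\Psi_a(\zeta)=\int e^{-iax^2-ix\zeta}h(x)\,dx,\qquad|\operatorname{Im}\zeta|<b.$$
By Theorem A(ii), $\Psi_0$ is entire. For $a\ne0$, formula (6) gives
$$T_{t-1/(4a)}f(x)=c_a\,e^{-iax^2}\Psi_a(-2ax),\qquad c_a\ne0. \tag{21}$$
So, again by Theorem A(ii), $\Psi_a$ is entire unless $t-1/(4a)\in\{0,1\}$.

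Put $\zeta_0=a_1+ib$, and let $s\to0$ with $|\arg s|\le\pi/4$. The negative half-line contributes $O(1)$ to $\Psi_{a_0}(\zeta_0-is)$. Thus (5) gives
$$\Psi_{a_0}(\zeta_0-is)=\frac A2\int_0^\infty x^\gamma e^{-sx}\Big(e^{ia_2}+e^{-i(2a_0x^2+2a_1x+a_2)}\Big)dx+o(|s|^{-\gamma-1}).$$
If $(a_0,a_1)\ne(0,0)$, the second exponential contributes $O(1)$. To see this, rotate the ray of integration by $\pi/8$ in the direction in which that exponential decays. If $a_0=a_1=0$, the bracket equals $2\cos a_2\neq0$. In both cases
$$\Psi_{a_0}(\zeta_0-is)=(c+o(1))s^{-\gamma-1},\qquad c\ne0. \tag{22}$$

So $\Psi_{a_0}$ is not entire. Changing the signs of $a_0,a_1,a_2$ leaves (5) unchanged, so $\Psi_{-a_0}$ is not entire either. Hence $a_0\ne0$, and both numbers $t\pm1/(4a_0)$ lie in $\{0,1\}$. This forces $t=1/2$ and $|a_0|=1/2$.

We may assume that $a_0=1/2$. By (21),
$$f(-z)=c_{1/2}\,e^{-iz^2/2}\,\Psi_{1/2}(z).$$
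The function $f(-\cdot)$ solves (2) and is holomorphic in $|\operatorname{Im}z|<b$. By (22), it satisfies the hypothesis of Proposition 4 at $z_0=\zeta_0$. Therefore $\gamma>1$ and $\tan\pi\gamma=\pi\gamma$. ∎

## References

- **[AB]** M. J. Ablowitz, G. Biondini, *Multiscale pulse dynamics in communication systems with strong dispersion management*, Opt. Lett. 23 (1998), 1668–1670.
- **[An]** S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.
- **[BC]** E. Balslev, J. M. Combes, *Spectral properties of many-body Schrödinger operators with dilatation-analytic interactions*, Comm. Math. Phys. 22 (1971), 280–294.
- **[CT]** J. M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.
- **[EHL]** M. B. Erdoğan, D. Hundertmark, Y.-R. Lee, *Exponential decay of dispersion managed solitons for vanishing average dispersion*, Math. Res. Lett. 18 (2011); arXiv:1009.3707.
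- **[EM]** *Mehler–Fock transform*, Encyclopedia of Mathematics.
- **[GH]** W. R. Green, D. Hundertmark, *Exponential decay of dispersion managed solitons for general dispersion profiles*, Lett. Math. Phys. 106 (2016); arXiv:1212.4004.
- **[GLS]** G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
- **[GR]** I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.
- **[HHMV]** S. Herr, D. Hundertmark, J. L. Marzuola, T. Van Hoose, *On analyticity of solitons for the periodic dispersion-managed nonlinear Schrödinger equation*, arXiv:2609.07535.
- **[HL]** D. Hundertmark, Y.-R. Lee, *Decay estimates and smoothness for solutions of the dispersion managed non-linear Schrödinger equation*, Comm. Math. Phys. 286 (2009), 851–873.
- **[Ku]** M. Kunze, *On a variational problem with lack of compactness related to the Strichartz inequality*, Calc. Var. Partial Differential Equations 19 (2004), 307–336.
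- **[L1]** P. M. Lushnikov, *Dispersion-managed soliton in a strong dispersion map limit*, Opt. Lett. 26 (2001), 1535–1537.
- **[L2]** P. M. Lushnikov, *Oscillating tails of dispersion-managed soliton*, J. Opt. Soc. Am. B 21 (2004), 1913–1918; arXiv:nlin/0407023.
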